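\documentclass[journal]{IEEEtran}

\usepackage{cite,amsmath}
\usepackage{amssymb,amsfonts,amsthm,enumerate,cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{Almost All Support Constraints Require Large Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We consider $k\times n$ matrices with prescribed zeros in which every $k\times k$ minor is nonzero unless the zeros force it to vanish. If no minor is forced to vanish, the GM-MDS theorem provides such a matrix over a field of linear size. Lovett conjectured that a random zero pattern needs a field of size $\binom nk^{\Omega(1)}$. We prove that it needs size $2^{(1-\epsilon)k}$ once $n\geq C(\epsilon)k^7$, which is the conjectured bound up to a factor of $\log n$ in the exponent. We also prove that it needs size $2^{k^{1/15}}$ already for $n\geq(2+\epsilon)k$, whereas linear size suffices for $n\leq(2-\epsilon)k$. By the same method, for almost every support constraint on a long parity-check matrix, the optimum minimum distance can be reached only over very large fields.
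\end{abstract}

%
%
\section{Introduction}
In network coding and distributed storage, the layout of a system often dictates which entries of a generator or parity-check matrix are zero. The designer chooses the other entries, and would like every maximal minor to be nonzero unless the zeros force it to vanish. Such a matrix is called maximally recoverable (MR) \cite{ghjy}. Random entries give a $k\times n$ MR matrix when the field has more than $k\binom nk$ elements. If no minor is forced to vanish, algebra does far better. By the GM-MDS theorem, conjectured by Dau \textit{et al.} \cite{dsy} and proved by Yildiz and Hassibi \cite{yh} and by Lovett \cite{lovett}, $n+k-1$ elements are then enough.

This raises the question of whether algebra helps for a typical zero pattern. Lovett \cite{lovett} conjectured that it does not: if each entry is prescribed to be zero independently with probability $1/2$, then with high probability every MR matrix needs a field of size at least $c\binom nk^c$, for an absolute constant $c>0$. (One has to exclude ratios $n/k$ below $2$, where the GM-MDS theorem applies.)

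Lower bounds are known for several structured families. Gopalan \textit{et al.} \cite{ghkswy} proved a superpolynomial bound for grid topologies, and Kane \textit{et al.} \cite{klr} raised it to an exponential in the side of the grid. Gopi \textit{et al.} \cite{ggy} gave superlinear bounds for MR codes with locality. Brakensiek \textit{et al.} \cite{bdg} gave an exponential bound for higher order MDS codes. See \cite{survey} for a survey. These proofs rely on structure that a random pattern lacks, and we are not aware of earlier progress on the conjecture. Recently, Han \textit{et al.} \cite{hyh} determined the largest minimum distance under a support constraint on the parity-check matrix. They attain it over exponentially large fields, and they exhibit a $12\times 36$ pattern for which no subcode of a generalized Reed-Solomon code attains it.

In this paper, we prove an exponential lower bound for random patterns: if $n\geq Ck^7$, every MR matrix needs $q\geq 2^{(1-\epsilon)k}$. Over any smaller field, and for any choice of nonzero values for the remaining entries, at least a $(1-\epsilon)/q$ fraction of the maximal minors vanish. For large $q$, this is essentially what random values achieve. We also show that the required field size jumps from linear to at least $2^{k^{1/15}}$ as $n/k$ passes $2$, which is where the GM-MDS theorem ceases to apply. Finally, for $n\geq k^6$ and almost every parity-check constraint, the optimum distance needs $q\geq 2^{\Omega(k/\log n)}$.

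We do not obtain the conjecture in full. For $n\geq Ck^7$ our exponent is short by a factor of order $\log n$, and for smaller $n$ our bound is only a stretched exponential.

All the bounds come from one structural result: the columns of a matrix with few dependencies concentrate on a union of low-dimensional subspaces, taken from a short list that is fixed in advance. This is a container theorem in the sense of \cite{bms,st}. Containers have been used to count arcs and caps in fixed dimension \cite{rw,br,mv}, whereas here the dimension grows. Our proof is self-contained. It builds on the random hyperplane argument of Gopi \textit{et al.} \cite{ggy}, and on the device of conditioning on a few variables to make the others nearly independent \cite{montanari,rt,bgk}.

Section II collects the facts we need about random patterns. Sections III and IV state the results for generator and parity-check matrices, respectively. Section V states the container theorem, which makes no reference to support constraints. It is proved in Appendix \ref{app_main} and applied in Appendices \ref{app_fraction} and \ref{app_distance}.

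\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\log$ is to base $2$. The support of a vector is the set of its nonzero positions, and its weight is the size of its support. An event holds \emph{with high probability} if its probability tends to $1$ as $k\to\infty$, uniformly over $n$ in the stated range. In proofs of such statements, $k$ is assumed to be large.

Let $\mathbf G$ be a matrix with $k$ rows and at least $k$ columns, and let $r\in[k]$. We denote by $\delta_r(\mathbf G)$ the fraction of the sets of $k+1-r$ columns that are linearly dependent. In particular, $\delta_1(\mathbf G)$ is the fraction of the $k\times k$ minors that vanish.

%
%
\section{Random Support Constraints}
Let $n\geq k$. A \emph{pattern} is a list $S_1,\dots,S_k\subset[n]$. A $k\times n$ matrix $\mathbf G$ \emph{obeys} it if $\mathbf G_{ij}=0$ whenever $j\in S_i$, and obeys it \emph{exactly} if it has no other zeros. In a \emph{random pattern}, the $kn$ events $j\in S_i$ are independent and have probability $1/2$.

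A set of columns is \emph{free} if its members $j$ can be matched to distinct rows $i$ with $j\notin S_i$. Equivalently, it is linearly independent in the matrix that has a separate indeterminate in each unconstrained position. A matrix that obeys the pattern is \emph{MR} if every free set of $k$ columns is linearly independent.

By Hall's theorem, all sets of $k$ columns are free if and only if every nonempty $\Omega\subset[k]$ satisfies
\begin{equation}
\label{eq_mds}
	\left|\bigcap_{i\in\Omega}S_i\right|+|\Omega|\leq k.
\end{equation}
The GM-MDS theorem \cite{yh,lovett} states that, in this case, an MR matrix exists over every $\F_q$ with $q\geq n+k-1$.

\begin{proposition}
	\label{prop_pattern}
	Let $r_0=\lceil 3\log n\rceil$. With high probability, a random pattern has the following properties.
	\begin{enumerate}
		\item Every $\Omega$ with $|\Omega|\geq r_0$ satisfies (\ref{eq_mds}), and every set of at most $k+1-r_0$ columns is free.
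		\item At most a $k^22^{-k}$ fraction of the sets of $k$ columns are not free.
		\item If $n\geq 3k$, every MR matrix obeys the pattern exactly.\hfill$\diamond$
	\end{enumerate}
\end{proposition}
\begin{proof}
	1) A set of $u\geq r_0$ rows that violates (\ref{eq_mds}) has $v=k+1-u\geq1$ common zeros. This has probability at most $\binom k{v-1}\binom nv2^{-uv}\leq n^{-v}$, and the sum over $v$ is at most $2/n$. A set of at most $k+1-r_0$ columns that is not free yields such a violation by Hall's theorem.

	2) By Hall's theorem, a given set of $k$ columns fails to be free with probability at most
	\begin{equation}
	\label{eq_matching}
		\sum_{u=1}^k\binom ku\binom k{u-1}2^{-u(k+1-u)}\leq 4k2^{-k}.
	\end{equation}
	Indeed, the terms are symmetric under $u\mapsto k+1-u$, and for $u\leq(k+1)/2$ they are at most $k2^{-k}(k^22^{-(k-1)/2})^{u-1}$. Now apply Markov's inequality.

	3) With high probability, $|S_i|\geq k-1$ for all $i$. Let $R_i$ consist of the first $k-1$ elements of $S_i$. The other rows are independent of $S_i$. Hence, by (\ref{eq_matching}) for $k-1$, with high probability each $R_i$ can be matched to the rows other than $i$. Then $R_i\cup\{j\}$ is free for every $j\notin S_i$. The corresponding minor would vanish if $\mathbf G_{ij}=0$.
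\end{proof}

%
%
\section{Support Constraint on the Generator Matrix}
\Cref{thm_mr} describes the field size needed for a random pattern. Its first part follows directly from the GM-MDS theorem and is included for comparison. We deduce the other two parts from \Cref{thm_fraction,thm_distance} below, which assume much less than the MR property.

\begin{theorem}
	\label{thm_mr}
	For each $0<\epsilon<1$, there is a constant $C$ such that the following hold with high probability for a random pattern.
	\begin{enumerate}
		\item If $k\leq n\leq(2-\epsilon)k$, an MR matrix exists over every $\F_q$ with $q\geq n+k-1$.
		\item If $n\geq(2+\epsilon)k$, an MR matrix over $\F_q$ can exist only if $q\geq 2^{k^{1/15}}$.
		\item If $n\geq Ck^7$, an MR matrix over $\F_q$ can exist only if $q\geq 2^{(1-\epsilon)k}$.\hfill$\diamond$
	\end{enumerate}
\end{theorem}
\begin{proof}
	1) By Hoeffding's inequality, $|S_i|\leq(1-\epsilon/4)k$ for all $i$ with high probability. This gives (\ref{eq_mds}) for $|\Omega|<r_0$, and \Cref{prop_pattern} gives it for larger $\Omega$.

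	2) Deleting columns preserves the MR property, so we may take $n=\lceil(2+\epsilon)k\rceil$. By \Cref{prop_pattern}, every set of $k+1-r_0$ columns is free, and some set of $k$ columns is free. Hence each of the former extends to a free set of $k$ columns, and is independent in any MR matrix. The first part of \Cref{thm_distance} then gives $r_0\log q>k^{1/14}$. The claim follows because $r_0=O(\log k)$.

	3) By \Cref{prop_pattern}, an MR matrix $\mathbf G$ obeys the pattern exactly and has $\delta_1(\mathbf G)\leq k^22^{-k}$. For $q\leq 2^{(1-\epsilon)k}$, this contradicts \Cref{thm_fraction} with $r=1$.
\end{proof}

\subsection{The fraction of vanishing minors}
Over a field that is too small for an MR matrix, one could still hope to make most of the minors nonzero. For a generator matrix, $\delta_1$ is the probability that $k$ random code symbols fail to determine the message. For a parity-check matrix, $\delta_r$ is the probability that $k+1-r$ random erasures cannot be corrected.

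\begin{theorem}
	\label{thm_fraction}
	For each $0<\epsilon<1$, there is a constant $C$ such that a random pattern with $n\geq Ck^7$ has the following property with high probability. For all $q$ and all $r\geq1$ with $q^r\leq 2^{(1-\epsilon)k}$, every matrix $\mathbf G$ over $\F_q$ that obeys the pattern exactly satisfies
	\begin{equation}
		\delta_r(\mathbf G)>(1-\epsilon)\,q^{-r}.
	\end{equation}
	\hfill$\diamond$
\end{theorem}

The next proposition shows that random entries nearly meet this bound. Thus no design improves on them by more than a factor of about $q/(q-1)$.

\begin{proposition}
	\label{prop_random}
	Fix $\epsilon>0$ and let $q^r\leq 2^{(1-\epsilon)k}$. Form $\mathbf G$ by filling the unconstrained positions of a random pattern with independent uniform nonzero elements of $\F_q$. Then, as $k\to\infty$,
	\begin{equation}
		\E\,\delta_r(\mathbf G)\leq(1+o(1))\frac q{q-1}\,q^{-r}.
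	\end{equation}
	\hfill$\diamond$
\end{proposition}

Both statements are proved in Appendix \ref{app_fraction}.

%
%
\section{Support Constraint on the Parity-Check Matrix}
Under any constraint on the generator matrix, the optimum distance is attained over every field of size at least $2n$ \cite{yh}. We now ask the same question for a $k\times n$ parity-check matrix $\mathbf H$ with $n>k$. The minimum distance $d(\mathbf H)$ of its code is the least number of linearly dependent columns.

Let $d^*$ be the least size of a set of columns that is not free. Every $\mathbf H$ that obeys the pattern has $d(\mathbf H)\leq d^*$, and equality is attained over all sufficiently large fields \cite[Thm.~1]{hyh}. For a random pattern, \Cref{prop_pattern} shows that, with high probability,
\begin{equation}
\label{eq_dstar}
	d^*\geq k+2-\lceil 3\log n\rceil.
\end{equation}

\begin{theorem}
	\label{thm_distance}
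	Fix $0<\epsilon<1$. With high probability, a random pattern has the following properties for all $q$ and all $\mathbf H\in\F_q^{k\times n}$ that obey it.
	\begin{enumerate}
		\item If $n\geq(2+\epsilon)k$, then
		\begin{equation}
			d(\mathbf H)\leq k+1-\left\lfloor\frac{k^{1/14}}{\log q}\right\rfloor.
		\end{equation}
		\item If $n\geq k^6$ and $d(\mathbf H)=d^*$, then
		\begin{equation}
			\log q\geq\frac k{4000\log n}.
		\end{equation}
	\end{enumerate}
	\hfill$\diamond$
\end{theorem}
\begin{proof}
	See Appendix \ref{app_distance}.
\end{proof}

Here $\mathbf H$ may have zeros beyond the prescribed ones. If $n\geq(2+\epsilon)k$ and both $n$ and $q$ are polynomial in $k$, the distance therefore falls short of the optimum by $k^{\Omega(1)}$.

%
%
\section{Main Theorem}
Fix a prime power $q$, a real number $0<\epsilon<1$, and integers $k\geq r\geq1$, $s\geq1$, $D\geq2$ with
\begin{equation}
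\label{eq_Ds}
	D^s\geq q^r.
\end{equation}
Define
\begin{align}
	N&=\sum_{i=0}^s\binom ki,\qquad M=10^5k^2\epsilon^{-4}q^rN,\\
	T&=\left\lceil10^5D^2k^4\epsilon^{-3}\log q\right\rceil.
\end{align}
A \emph{container} is a union of at most $M$ subspaces of $\F_q^k$, each of dimension at most $s$. A container may hold many vectors, but they have few distinct supports.

\begin{proposition}
	\label{prop_supports}
	The vectors in a subspace of $\F_q^k$ of dimension at most $s$ have at most $N$ distinct supports. Hence the vectors in a container have at most $MN$ distinct supports.
	\hfill$\diamond$
\end{proposition}
\begin{proof}
	View the $k$ coordinates as linear forms on the subspace. Given a vector, choose a maximal independent set among the coordinates that vanish on it. This set has at most $s$ members, and a coordinate vanishes on the vector if and only if it lies in their span.
\end{proof}

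\Cref{maintheorem} states that a short list of containers accounts for all matrices that have fewer dependencies than a random matrix. The applications rest on the fact that the length of the list grows only polynomially with $n$.

\begin{theorem}
	\label{maintheorem}
	Let $n\geq2T/\epsilon$. There is a list of at most $n^2q^{kT}$ containers such that every $\mathbf G\in\F_q^{k\times n}$ satisfies the following.
	\begin{enumerate}
		\item If $\delta_r(\mathbf G)\leq(1-\epsilon)q^{-r}$, some container in the list holds at least $\epsilon n/(8Dk)$ columns of $\mathbf G$.
		\item If $\delta_r(\mathbf G)=0$, some container in the list holds all but at most $\epsilon n$ columns of $\mathbf G$.\hfill$\diamond$
	\end{enumerate}
\end{theorem}
\begin{proof}
	See Appendix \ref{app_main}.
\end{proof}

A matrix with $\delta_r=0$ is specified by its container, the positions of the columns outside it, and the columns themselves. Counting these choices gives \Cref{cor_count}.

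\begin{corollary}
	\label{cor_count}
	If $n\geq2T/\epsilon$, the number of $\mathbf G\in\F_q^{k\times n}$ with $\delta_r(\mathbf G)=0$ is at most
	\begin{equation}
		n^2q^{kT}\left(2Mq^{s+\epsilon k}\right)^n.
	\end{equation}
	\hfill$\diamond$
\end{corollary}

%
%
\appendices
\section{Proof of \Cref{maintheorem}}\label{app_main}
Throughout this appendix, let
\begin{gather}
	Q=q^r,\quad\ell=k+1-r,\quad m=Dk,\\
	\alpha=\frac\epsilon4,\quad\gamma=\frac{\alpha^3}{81k^2QN}.
\end{gather}
Call a distribution $\nu$ on $\F_q^k$ \emph{spread} if $\nu(W)\leq\gamma$ for every subspace $W$ of dimension at most $s$. We first show that independent columns drawn from a spread distribution have many dependencies. The fraction $\delta_r$ may have a large variance, so we work with a weighted count.

\begin{proposition}
	\label{prop_spread}
	If $\nu$ is spread, there is a function $Z$ on $\F_q^{k\times m}$ with $0\leq Z\leq Q\delta_r$ such that
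	\begin{equation}
		\E Z\geq1-\alpha,\qquad\E Z^2\leq2k
	\end{equation}
	when the $m$ columns are independent with distribution $\nu$.
	\hfill$\diamond$
\end{proposition}
\begin{proof}
	Let $\mathbf Y$ be uniform in $\F_q^{r\times k}$ and let $p(\mathbf Y)=\nu(\ker\mathbf Y)$. For vectors $\mathbf x,\mathbf x'$, consider
	\begin{equation}
		\E_{\mathbf Y}\bigl[(Q\,\ind[\mathbf Y\mathbf x=0]-1)(Q\,\ind[\mathbf Y\mathbf x'=0]-1)\bigr].
	\end{equation}
	This equals $(Q-1)^2$ if both vectors are zero, $Q-1$ if they are nonzero and proportional, and $0$ otherwise. Averaging over independent $\mathbf x,\mathbf x'\sim\nu$ gives
	\begin{equation}
	\label{eq_variance}
		\E(Qp(\mathbf Y)-1)^2\leq\gamma^2Q^2+\gamma Q\leq2\gamma Q.
	\end{equation}
	Some vector has mass at least $q^{-k}$, so $q^{-k}\leq\gamma$. Hence $\mathbf Y$ has rank less than $r$ with probability at most $Qq^{-k}\leq\gamma Q$.

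	Let $\eta=\alpha/(3k)$. Call $\mathbf Y$ \emph{good} if it has rank $r$ and $p(\mathbf Y)\geq(1-\eta)/Q$. By (\ref{eq_variance}) and Markov's inequality,
	\begin{equation}
		\Pr[\mathbf Y\text{ is not good}]\leq3\gamma Q/\eta^2\leq\alpha/3.
	\end{equation}
	For a sequence $\mathbf x_1,\dots,\mathbf x_\ell$ and $j\in[\ell]$, define
	\begin{equation}
		f_j=(1-\eta)^k\,\E_{\mathbf Y}\left[\ind[\mathbf Y\text{ good}]\prod_{i=1}^j\frac{\ind[\mathbf Y\mathbf x_i=0]}{p(\mathbf Y)}\right],
	\end{equation}
	where the integrand is zero unless $\mathbf Y$ is good.

	If the sequence is dependent, let $\tau$ be the least $j$ for which $\mathbf x_1,\dots,\mathbf x_j$ are dependent. These $\tau$ vectors have rank $\tau-1$, so they contain a unique minimal dependent subsequence. Let $\Gamma\subset[\tau]$ be its index set. Put $w=f_\tau$ if the sequence is dependent and $|\Gamma|>s$, and put $w=0$ otherwise. Since $\mathbf Y$ annihilates the first $\tau$ vectors with probability $Q^{1-\tau}$, and $\tau\leq k$, we have $f_\tau\leq Q$. Thus $0\leq w\leq Q$.

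	Now let the $\mathbf x_i$ be independent with distribution $\nu$. For a good $\mathbf Y$, the product in $f_j$ is the density of $j$ independent samples from $\nu$ conditioned on $\ker\mathbf Y$. This kernel has dimension $\ell-1$, so $\ell$ such samples always have $\tau\leq\ell$. The event $\tau=j$ depends only on the first $j$ vectors. Therefore,
	\begin{equation}
		\sum_{j=1}^\ell\E\bigl[f_j\ind[\tau=j]\bigr]=(1-\eta)^k\Pr[\mathbf Y\text{ good}],
	\end{equation}
	which lies between $1-2\alpha/3$ and $1$. A given set of at most $s$ indices is minimal dependent with probability at most $\gamma$, because its last vector must lie in the span of the others. So the sequences with $|\Gamma|\leq s$ contribute at most $QN\gamma\leq\alpha/3$ to the sum, and
	\begin{equation}
	\label{eq_meanw}
		1-\alpha\leq\E w\leq1.
	\end{equation}

	Given columns $\mathbf x_1,\dots,\mathbf x_m$ and an injection $b:[\ell]\to[m]$, let $w_b$ be the value of $w$ on $\mathbf x_{b(1)},\dots,\mathbf x_{b(\ell)}$. Define $Z$ as the average of $w_b$ over all $b$. Then $0\leq Z\leq Q\delta_r$, and $\E Z\geq1-\alpha$ by (\ref{eq_meanw}).

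	It remains to bound $\E Z^2=\E[w_bw_{b'}]$, where $b$ and $b'$ are independent uniform injections. Let $\Gamma$ refer to the sequence selected by $b$, and let $I$ be the set of $i$ for which $b(i)$ is in the image of $b'$. Given the columns and $b$ with $w_b>0$, the probability that $\Gamma\subset I$ is at most $(\ell/m)^s\leq D^{-s}\leq1/Q$ by (\ref{eq_Ds}). Since $w_{b'}\leq Q$,
	\begin{equation}
	\label{eq_inside}
		\E\bigl[w_bw_{b'}\ind[\Gamma\subset I]\bigr]\leq\E w\leq1.
	\end{equation}

	For the remaining part, fix $b$ and $b'$. Let $A_j$ be the event that the vectors $\mathbf x_{b(i)}$, $i\in I\cap[j]$, are linearly independent. If $\tau=j$ and $\Gamma\not\subset I$, then $A_j$ holds by the uniqueness of $\Gamma$. Hence,
	\begin{equation}
		w_b\ind[\Gamma\not\subset I]\leq\sum_{j=1}^\ell\ind[A_j]\,f_j(\mathbf x_{b(1)},\dots,\mathbf x_{b(\ell)}).
	\end{equation}
	Condition on the columns selected by $b'$. They determine $w_{b'}$ and every $A_j$. In $f_j$, each factor with $i\notin I$ averages to $1$. On $A_j$, the matrix $\mathbf Y$ annihilates the other $|I\cap[j]|$ vectors with probability $Q^{-|I\cap[j]|}$, so the conditional mean of $f_j$ is at most $1$. It follows that
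	\begin{equation}
		\E\bigl[w_bw_{b'}\ind[\Gamma\not\subset I]\bigr]\leq\ell\,\E w\leq k.
	\end{equation}
	Together with (\ref{eq_inside}), this gives $\E Z^2\leq k+1\leq2k$.
\end{proof}

The columns of our matrices will be only approximately independent. Let $P$ and $R$ be distributions on a finite set, with relative entropy $\KL(P\|R)$ measured in nats. If $Z\geq0$ and $\E_RZ^2\leq2k$, then
\begin{equation}
\label{eq_transfer}
	\E_PZ\geq\E_RZ-2\sqrt{k\,\KL(P\|R)}.
\end{equation}
Indeed, for $\lambda>0$, Jensen's inequality and the bound $e^{-z}\leq1-z+z^2/2$ for $z\geq0$ give
\begin{align}
	-\lambda\E_PZ-\KL(P\|R)&\leq\ln\E_Re^{-\lambda Z}\\
	&\leq-\lambda\E_RZ+\lambda^2k,
\end{align}
and (\ref{eq_transfer}) follows by optimizing $\lambda$.

We construct a separate list for each part of the theorem. Say that a container \emph{serves} $\mathbf G$ if it satisfies the conclusion of that part. Let $\mathcal F$ be a nonempty family of matrices that satisfy the hypothesis of that part, and suppose that $\mathcal F$ is closed under permutations of the columns. We claim that some $q^{kT}$ or fewer containers together serve at least an $\epsilon/(4m)$ fraction of $\mathcal F$.

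The theorem follows from the claim. The matrices not yet served again form a family closed under permutations, so we can apply the claim repeatedly. There are at most $q^{kn}$ matrices at the start. Hence the process ends after at most $(4m/\epsilon)kn\ln q+1\leq n^2/2$ rounds, and the two lists together have at most $n^2q^{kT}$ members.

To prove the claim, let $\mathbf x_1,\dots,\mathbf x_n$ be the columns of a uniform member of $\mathcal F$. They are exchangeable. Let $h_t$ be the conditional entropy of $\mathbf x_{t+1}$ given $\mathbf x_1,\dots,\mathbf x_t$, in nats. Then $k\ln q\geq h_0\geq h_1\geq\cdots\geq0$. Put $m'=m$ for the first part and $m'=\lceil16m/\epsilon\rceil$ for the second. In both cases, $T+m'\leq n$.

Given $t<T$, write $U=(\mathbf x_1,\dots,\mathbf x_t)$. Conditioned on $U$, let $P_U$ be the joint distribution of the next $m'$ columns, let $\mu_U$ be their common marginal, and let $R_U$ be the product of $m'$ copies of $\mu_U$. By the chain rule,
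\begin{align}
	\E\,\KL(P_U\|R_U)&=\sum_{i=0}^{m'-1}(h_t-h_{t+i})\\
	&\leq m'(h_t-h_{t+m'-1}).
\end{align}
The sum of the last expression over $0\leq t<T$ telescopes to at most $m'^2h_0$. We can therefore fix $t<T$ with
\begin{equation}
\label{eq_pinning}
	\E\,\KL(P_U\|R_U)\leq\frac{m'^2k\ln q}T.
\end{equation}

For each value of $U$, build a set $K_U$ as follows. Start with the empty set. While some subspace $W$ of dimension at most $s$ has $\mu_U(W\setminus K_U)>\epsilon\gamma/8$, add $W$ to $K_U$. This stops after at most $8/(\epsilon\gamma)\leq M$ steps, so $K_U$ is a container. There are at most $q^{kT}$ values of $U$.

Let $\rho=1-\mu_U(K_U)$. Conditioned on $U$, this is the expected fraction of the last $n-t$ columns that lie outside $K_U$. If $\rho\geq\epsilon/8$, then $\mu_U$ conditioned on the complement of $K_U$ is spread. In that case, let $Z_U$ be the function that \Cref{prop_spread} gives for this distribution. We now treat the two parts in turn.

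\subsection*{Case 1}
Here $Q\delta_r\leq1-\epsilon$ on $\mathcal F$, and $m'=m$. Define a function $Z'$ of the next $m$ columns to equal $Z_U$ if $\rho\geq\epsilon/8$ and all these columns lie outside $K_U$, and to be zero otherwise. Then $\E_{R_U}Z'^2\leq2k$, and
\begin{equation}
	\E_{R_U}Z'\geq1-\alpha-m(1-\rho).
\end{equation}
For $\rho\geq\epsilon/8$, this holds because the left side is at least $\rho^m(1-\alpha)$. For smaller $\rho$, the right side is negative.

On the other hand, $Z'\leq Q\delta_r$. By exchangeability, the average of $\E_{P_U}Z'$ over $U$ is thus at most $1-\epsilon$. The right side of (\ref{eq_pinning}) is at most $\epsilon^3/(10^5k)$. Averaging (\ref{eq_transfer}) over $U$ and using the concavity of the square root, we obtain
\begin{equation}
	1-\epsilon\geq1-\alpha-m\,\E(1-\rho)-\epsilon/4.
\end{equation}
Hence $\E(1-\rho)\geq\epsilon/(2m)$.

So, with probability at least $\epsilon/(4m)$, the container $K_U$ holds at least an $\epsilon/(4m)$ fraction of the last $n-t$ columns. Since $n-t\geq n/2$, it then holds at least $\epsilon n/(8Dk)$ columns. This proves the claim for the first part.

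\subsection*{Case 2}
Here $\delta_r=0$ on $\mathcal F$, and $m'\leq17m/\epsilon$. The right side of (\ref{eq_pinning}) is at most $\epsilon/(400k)$.

Suppose that $\rho\geq\epsilon/8$. Among the next $m'$ columns, take the first $m$ that lie outside $K_U$, and let $Z'$ be the value of $Z_U$ on them. Put $Z'=0$ if there are fewer than $m$ such columns. For independent samples from $\mu_U$, the expected time needed to see $m$ of them is $m/\rho\leq m'/2$. So, under $R_U$, they exist with probability at least $1/2$, and they are then independent with the spread distribution. Hence,
\begin{equation}
	\E_{R_U}Z'\geq\frac{1-\alpha}2\geq\frac38,\qquad\E_{R_U}Z'^2\leq2k.
\end{equation}
Under $P_U$, any $\ell$ columns are independent, so $Z'=0$. By (\ref{eq_transfer}), we get $\KL(P_U\|R_U)\geq9/(256k)$.

Markov's inequality now shows that $\rho\geq\epsilon/8$ has probability at most $\epsilon/8$. Therefore $\E\rho\leq\epsilon/4$. With probability at least $1/2$, at most $\epsilon n/2$ of the last $n-t$ columns lie outside $K_U$. Since $t\leq\epsilon n/2$, this proves the claim for the second part.

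%
%
\section{Proofs of \Cref{thm_fraction} and \Cref{prop_random}}\label{app_fraction}
We begin with \Cref{thm_fraction}. Choose $\sigma>0$, depending only on $\epsilon$, such that $s=\lceil\sigma k\rceil$ gives $N\leq2^{\epsilon k/4}$ for large $k$. Let $D=\lceil2^{1/\sigma}\rceil$. Fix $q$ and $r$ with $q^r\leq2^{(1-\epsilon)k}$. Then (\ref{eq_Ds}) holds and $T=O(k^5)$, where the implied constants depend only on $\epsilon$. \Cref{maintheorem} gives a list of at most $n^22^{O(k^7)}$ containers, which does not depend on the pattern.

By \Cref{prop_supports}, the number of supports in one container is at most
\begin{equation}
	MN=10^5k^2\epsilon^{-4}q^rN^2\leq2^{(1-\epsilon/3)k}.
\end{equation}
If $\mathbf G$ obeys the pattern exactly, its $j$th column has support $\{i:j\notin S_i\}$. These $n$ sets are independent and uniform. Each of them is a support in a given container with probability at most $2^{-\epsilon k/3}$.

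Let $v=\lceil\epsilon n/(8Dk)\rceil$. The probability that this happens for at least $v$ columns is at most
\begin{equation}
	\left(\frac{en}v\,2^{-\epsilon k/3}\right)^v\leq2^{-\epsilon kv/4}\leq2^{-\epsilon^2n/(32D)}.
\end{equation}
By the first part of \Cref{maintheorem}, this event occurs for some container in the list whenever a matrix with $\delta_r\leq(1-\epsilon)q^{-r}$ obeys the pattern exactly. There are at most $k2^k$ pairs $(q,r)$. The conclusion of \Cref{thm_fraction} therefore fails with probability at most
\begin{equation}
	k2^k\cdot n^22^{O(k^7)}\cdot2^{-\epsilon^2n/(32D)}.
\end{equation}
This tends to zero for $n\geq Ck^7$ if $C$ is large enough, which proves the theorem.

We turn to \Cref{prop_random}. Let $\ell=k+1-r$, and take a linear combination of $\ell$ given columns with $u\geq1$ nonzero coefficients. Its $k$ entries are independent. By induction on $u$, each of them vanishes with probability
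\begin{equation}
	\pi_u=\frac1q+\frac{q-1}q\left(\frac{q-2}{2(q-1)}\right)^u.
\end{equation}
In particular, $\pi_u\leq1/2$ and $\pi_u\leq1/q+2^{-u}$. A union bound over the combinations, taken up to scaling, gives
\begin{equation}
	\E\,\delta_r(\mathbf G)\leq\sum_{u=1}^\ell\binom\ell u(q-1)^{u-1}\pi_u^k.
\end{equation}
The terms with $2^u\geq k^2q$ have $\pi_u^k\leq e^{1/k}q^{-k}$, so their sum is at most $e^{1/k}q^{1-r}/(q-1)$.

Every other term is at most $k(kq)^{u-1}\pi_u^k$. It suffices to show that this is at most $2^{-k+o(k)}$, since $q^{-r}\geq2^{-(1-\epsilon)k}$. If $\log q\leq k^{1/3}$, then $(kq)^u=2^{o(k)}$, and we use $\pi_u\leq1/2$.

Suppose that $\log q>k^{1/3}$. If $2^u\leq q/k$, then $\pi_u^k\leq e2^{-uk}$, and the term is at most $ek2^{-k}$ because $kq\leq2^k$. If $q/k<2^u<k^2q$, then $\pi_u\leq2k/q$ and $u\leq(1-\epsilon/2)k$. The term is then at most $(2k^2q^{-\epsilon/2})^k\leq2^{-k}$. This proves the proposition.

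%
%
\section{Proof of \Cref{thm_distance}}\label{app_distance}
For $r\in[k]$, the condition $d(\mathbf H)\geq k+2-r$ is equivalent to $\delta_r(\mathbf H)=0$. It implies that
\begin{equation}
\label{eq_nozeros}
	\text{no $r$ rows of $\mathbf H$ have $k$ common zeros,}
\end{equation}
since the corresponding columns would lie in a space of dimension $k-r$.

\subsection*{Part 1}
Deleting columns cannot decrease $d(\mathbf H)$, so we may take $n=\lceil(2+\epsilon)k\rceil\leq3k$. Let $\Lambda=k^{1/14}$. The Singleton bound covers the case $\log q>\Lambda$. It remains to show that, with high probability, no matrix with $\delta_r=0$ obeys the pattern for any $q$ and $r\geq1$ with $r\log q\leq\Lambda$.

Fix such a pair $(q,r)$, and let $\mathcal V$ be the set of row spaces of the matrices in $\F_q^{k\times n}$ with $\delta_r=0$. We first show that, uniformly in $(q,r)$,
\begin{equation}
\label{eq_fewcodes}
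	\log|\mathcal V|=o(k^2/r).
\end{equation}

A space $V\in\mathcal V$ has dimension $k'$ with $k+1-r\leq k'\leq k$. It is determined by an information set and by the $k'\times n'$ matrix $\mathbf A$ that completes the identity matrix on that set to a generator matrix. Here $n'=n-k'$ lies between $k$ and $3k$.

Let $a=\lceil k^{0.15}\rceil$, and let $\mathbf A'$ consist of any $a$ rows of $\mathbf A$. Take $a+1-r$ columns of $\mathbf A$, together with the $k'-a$ unit columns that belong to the other rows. These are at most $k+1-r$ columns of the generator matrix, so they are independent. Hence the corresponding $a+1-r$ columns of $\mathbf A'$ are independent, that is, $\delta_r(\mathbf A')=0$.

Apply \Cref{cor_count} to $a\times n'$ matrices, with $D=2$, $s=\lceil\Lambda\rceil$, and $\theta=k^{-0.08}$ in place of $\epsilon$. Condition (\ref{eq_Ds}) holds, and so does the length requirement, because $T/\theta=O(a^4\Lambda\theta^{-4})=o(k)$. Also, $\log M=O(\Lambda\log k)$. Using $r\leq\Lambda$ and $\log q\leq\Lambda/r$, we find that the logarithm of the number of possible $\mathbf A'$ is at most
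\begin{equation}
	\frac{ak}r\cdot O\left(\frac{a^4\Lambda^2}{\theta^3k}+\frac{\Lambda^2\log k}a+\theta\Lambda\right).
\end{equation}
All three terms in the parentheses tend to zero. The rows of $\mathbf A$ can be covered by at most $\lceil k/a\rceil$ sets of $a$ rows, and there are at most $2^n$ information sets. This proves (\ref{eq_fewcodes}).

Now fix $V\in\mathcal V$. Let $E_i$ be the event that $V$ contains a vector of weight greater than $n/(2r)$ that vanishes on $S_i$. These events are independent. Suppose that $\mathbf H$ has row space $V$ and obeys the pattern. Any $r$ rows of weight at most $n/(2r)$ would have at least $n/2\geq k$ common zeros, contrary to (\ref{eq_nozeros}). Hence at least $k-r\geq k/2$ of the events $E_i$ occur.

By Hoeffding's inequality, $|S_i|<(1+\epsilon/4)k$ has probability at most $e^{-\epsilon^2k/24}$. Condition on any larger size, and reveal the elements of $S_i$ in random order. The vectors of $V$ that vanish on the first $k$ elements form a space of dimension at most $r-1$. By \Cref{prop_supports}, applied in $\F_q^n$, they have at most $(n+1)^r$ supports. At least $\epsilon k/4$ elements remain, and they all miss a given support of size greater than $n/(2r)$ with probability at most $e^{-\epsilon k/(8r)}$. Therefore,
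\begin{align}
	\Pr[E_i]&\leq e^{-\epsilon^2k/24}+(n+1)^re^{-\epsilon k/(8r)}\\
	&\leq e^{-\epsilon^2k/(30r)}.
\end{align}

So $V$ is the row space of a matrix obeying the pattern with probability at most $2^ke^{-\epsilon^2k^2/(60r)}$. By (\ref{eq_fewcodes}), the sum of this bound over $V\in\mathcal V$ and over the at most $\Lambda2^\Lambda$ pairs $(q,r)$ tends to zero.

\subsection*{Part 2}
Let $r=\lceil3\log n\rceil\leq4\log n$. By (\ref{eq_dstar}), it is enough to show that, with high probability, no matrix with $\delta_r=0$ obeys the pattern over any field with $q^r\leq2^{k/1000}$. Fix such a $q$, so that $r\leq k/1000$, and suppose that $\delta_r(\mathbf H)=0$.

Call a vector \emph{heavy} if its weight exceeds $k/10$. A column that is not heavy vanishes on a random set of $r$ rows with probability at least $(8/9)^r\geq\frac89n^{-0.51}$. If $n/2$ columns were not heavy, some $r$ rows would have at least $\frac49n^{0.49}\geq k$ common zeros, contrary to (\ref{eq_nozeros}). Thus at least half of the columns of $\mathbf H$ are heavy.

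Apply \Cref{maintheorem} with $D=2$, $s=\lceil k/1000\rceil$, and $1/10$ in place of $\epsilon$. Since $\log q\leq k/r$ and $n\geq k^6$, we have $T=o(n)$ and
\begin{equation}
	\log(n^2q^{kT})=2\log n+O(k^7/r^2)=o(kn).
\end{equation}
The entropy bound on binomial sums gives $N\leq2^{0.021k}$, so $MN\leq2^{k/20}$. By the second part of the theorem, some container in the list holds at least $2n/5$ heavy columns of $\mathbf H$.

Fix a container. Say that a position $j\in[n]$ \emph{fits} if the container has a heavy vector whose support avoids $\{i:j\in S_i\}$. By \Cref{prop_supports}, each position fits with probability at most $MN2^{-k/10}\leq2^{-k/20}$, independently of the others. So at least $2n/5$ positions fit with probability at most $2^{n-kn/50}$.

If $\mathbf H$ obeys the pattern, this event occurs for some container in the list. A union bound over the $2^{o(kn)}$ containers and the at most $2^k$ values of $q$ completes the proof.

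%
%
\end{document}
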